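\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coll}{coll}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\hv}{heavy}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Compact Linear Programs Do Not Suffice\\ for Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanning trees, bipartite perfect matchings, and paths in acyclic digraphs can all be described exactly by linear programs of polynomial size. Over each of them, a monotone submodular function can be maximized within at most a logarithmic factor. We show that polylogarithmic guarantees do not extend to all constraints with such a description.

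We construct down-closed families on $n$ elements, given by exact extended formulations of size $n^{O(1)}$, over which it is hard to find a set with many distinct colors. Unless $\mathsf{NP}$ has quasi-polynomial algorithms, no quasi-polynomial algorithm achieves the ratio $2^{-\log^{1-\epsilon}n}$. Under the randomized Exponential Time Hypothesis, no polynomial algorithm achieves the ratio $\omega(\log n/n^{1/3})$. For matroid rank functions given by a value oracle, we obtain almost polynomial and polynomial lower bounds without any assumption.

The proofs rest on a linear relaxation for low-degree polynomials in which every vertex is either integral or very spread out. They are elementary and do not use the PCP theorem.
\end{abstract}

\section{Introduction}

This paper asks how much an exact linear description of the constraints helps when the objective is submodular. We are given a ground set $E$ with $n\coloneqq|E|$ elements, a non-empty family $\cF\subseteq 2^E$ of feasible sets, and a monotone submodular function $f\colon 2^E\to\R_{\geq0}$ with $f(\emptyset)=0$, and we want to solve
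\begin{equation*}
\max_{F\in\cF} f(F)\enspace.
\end{equation*}
Here, \emph{monotone} means $f(X)\leq f(Y)$ for $X\subseteq Y$, and \emph{submodular} means $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq E$. One of the simplest examples arises when each element has a color and $f(F)$ is the number of distinct colors in $F$. We then say that $f$ \emph{counts colors}. Such a function is both a coverage function and a matroid rank function.

Let $P_\cF\coloneqq\conv(\{\chi^F\mid F\in\cF\})$, where $\chi^F\in\{0,1\}^E$ is the incidence vector of $F$. An \emph{(extended) formulation} of $\cF$ is a system of linear equations and inequalities, in variables $x\in\R^E$ and auxiliary variables, whose solution set projects exactly onto $P_\cF$. Its \emph{size} $s$ is its encoding length. We assume throughout that $\cF$ is presented by a formulation, so that every linear function can be optimized over $\cF$ in time polynomial in $s$. The question we study is the following.
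\begin{quote}
Does every family with a formulation of polynomial size admit a polylogarithmic approximation for monotone submodular maximization, at least in quasi-polynomial time?
\end{quote}

\subsection{Background}

For many classical constraints, the ratio that can be achieved is a constant. It is $1-1/e$ for a matroid~\cite{CCPV}, which is optimal~\cite{NW,Feige}, and at least $1/2-\epsilon$ for the intersection of two matroids~\cite{LSV}. Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} obtained constant ratios for all down-closed polytopes that allow efficient linear optimization and have a suitable contention resolution scheme.

A compact formulation does not always lead to a constant ratio, but in the examples understood so far the loss is logarithmic. Chekuri and P\'al~\cite{CP} gave an $\Omega(1/\log n)$-approximation for directed submodular orienteering, which includes paths in acyclic digraphs, in quasi-polynomial time. For bipartite perfect matchings, Mahabadi, Sarkar, and Tarnawski~\cite{MST} asked whether a polynomial loss is unavoidable. Chekuri, Rohwedder, Singer, Vondr\'ak, and Zenklusen~\cite{CRSVZ} showed that it is not. They reduced the problem to orienteering and proved a nearly logarithmic conditional lower bound. Very recently, Belgi and Nutov~\cite{BN} achieved the ratio $\Omega(1/\log n)$ for both problems in polynomial time.

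Much less is known for general families. The algorithm of Goemans, Harvey, Iwata, and Mirrokni~\cite{GHIM} approximates $f$ on all sets by the square root of a linear function. Maximizing this linear function gives the ratio $\Omega(1/(\sqrt n\log n))$ for every family over which linear optimization is efficient. The closest lower bound to ours is due to Bruggmann and Zenklusen~\cite{BZ}. They showed that polynomially many calls to a linear optimization oracle cannot give the ratio $\omega(\log n/(\sqrt n\log\log n))$. Their instance conceals one good set, which a formulation would reveal, and they asked for an example with an explicitly given family.

Having a small formulation is a considerably stronger requirement than being explicit and allowing efficient linear optimization, as the matching polytope shows~\cite{Rothvoss}. To our knowledge, no lower bound beyond a logarithmic factor was known for any family with a formulation of polynomial size.

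\subsection{Main results and techniques}

We answer the question in the negative. All families that we construct are \emph{down-closed}, i.e., subsets of feasible sets are feasible. Our first result rules out even quasi-polynomial algorithms.

\begin{thm}\label{thm:quasi}
Let $\epsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\operatorname{polylog}})$, no deterministic algorithm with quasi-polynomial running time achieves the approximation ratio $2^{-\log^{1-\epsilon}n}$. This holds even if $f$ counts colors and the formulation has size $n^{O(1)}$.
\end{thm}

For polynomial algorithms, the loss is a fixed power of $n$. The exponent $1/3$ below should be compared with the exponent $1/2$ that is achievable by~\cite{GHIM}.

\begin{thm}\label{thm:eth}
Assume the randomized Exponential Time Hypothesis. For every $C\geq1$ there is a constant $C'$ such that no randomized algorithm with running time $O(s^C)$ achieves an expected approximation ratio of $\omega(\log n/n^{1/3})$. This holds even if $f$ counts colors and $s\leq n^{C'}$.
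\end{thm}

If $f$ is accessed through a value oracle, no assumption is needed. In the next theorem, the families are explicit and known in advance, and only the queries to $f$ are counted.

\begin{thm}\label{thm:queries}
The following holds for randomized algorithms, even if $f$ is a matroid rank function.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0em]
\item For every $\epsilon>0$, there are families with formulations of size $n^{O(1)}$ on which quasi-polynomially many value queries give only the ratio $o(2^{-\log^{1-\epsilon}n})$.
\item For every $C\geq 1$, there are families with formulations of size $s\leq n^{C'}$, where $C'$ depends only on $C$, on which $s^C$ value queries give only the ratio $O(n^{-1/16})$.
\end{enumerate}
\end{thm}

These results also provide the explicit example asked for in~\cite{BZ}. The main difficulty, however, lies in the formulation. We need a linear program that can be written down efficiently and is exact, although some of the vertices it describes encode the satisfying assignments of a given formula. The following statement about a \emph{relaxation} makes this possible.

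Let $m\geq3$ and $d\geq1$, and let $q>md$ be a prime. For each affine plane $\Pi$ of $\FF_q^m$, let $A_\Pi$ be a set of polynomials of degree at most $d$ on $\Pi$. Let $Q$ be the polytope of all ways to choose one probability distribution on each $A_\Pi$ such that planes through a common line induce the same distribution on this line. A point of $Q$ also induces a distribution on the value at each point of $\FF_q^m$.

\begin{thm}\label{thm:vertices}
Every vertex of $Q$ has one of the following two properties.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0em]
\item There is a polynomial of degree at most $d$ on $\FF_q^m$ such that each of the distributions is concentrated on its restriction.
\item For a uniformly random point $p\in\FF_q^m$, two independent samples of the value at $p$ coincide with probability at most $32d/q$.
\end{enumerate}
\end{thm}

To see how we use this, let $E$ consist of all pairs of a point and a value, and color each pair by its point. A vertex of the first kind gives the graph of a polynomial. This \emph{special} set contains all colors, and by choosing the sets $A_\Pi$ we can make such graphs correspond to satisfying assignments. A vertex of the second kind gives a vector in $[0,1]^E$ of small Euclidean norm. Every such vector is a convex combination of simple \emph{standard} sets, each of which contains few colors. If we declare the standard sets feasible as well, then the fractional vertices disappear in their convex hull and the relaxation becomes exact (see Figure~\ref{fig:hull}).

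\begin{figure}[t]
\centering
\begin{tikzpicture}[line width=0.9pt]
\fill[blue!15] (-2,0)--(-1,-1.1)--(1,-1.1)--(2,0)--(1,1.1)--(-1,1.1)--cycle;
\draw (-2.4,1.7)--(-2,0)--(-1,-1.1)--(1,-1.1)--(2,0)--(2.4,1.7)--cycle;
\draw[dashed] (-2.4,1.7)--(-1,-0.4)--(0,-0.75)--(1,-0.4)--(2.4,1.7);
\foreach \p in {(-2.4,1.7),(2.4,1.7)} \fill \p circle (3pt);
\foreach \p in {(-1,-0.4),(0,-0.75),(1,-0.4)} \draw[fill=white] \p circle (3pt);
\node at (0,0.4) {standard sets};
\node[left] at (-2.5,1.7) {special set};
\node[right] at (2.5,1.7) {special set};
\node at (2.2,-0.7) {$P_\cF$};
\end{tikzpicture}
\caption{A schematic picture of the construction. The image of $Q$ (dashed) has fractional vertices (white), but they all lie in the convex hull of the standard sets (shaded). The convex hull of the two polytopes is therefore integral.}
\label{fig:hull}
\end{figure}

Several ingredients come from earlier work. Masking special sets by standard sets of low value is a technique of Bruggmann and Zenklusen~\cite{BZ}. Relaxations by local distributions are used in linear programming decoding~\cite{FWK}, and planes are the local views of the low-degree test of Raz and Safra~\cite{RS}. Isolating a polynomial by fixing its value at one point goes back to local list decoding~\cite{AS,STV}. Related conditioning arguments are used to round hierarchies and to list decode with them~\cite{BRS,AJQST}. Bellare and Rogaway~\cite{BR} used distributions over the answers of provers to show hardness of quadratic programming. The matroids in Theorem~\ref{thm:queries} are those of Balcan and Harvey~\cite{BH}. What we add is the exactness in Theorem~\ref{thm:vertices}: the decoded polynomial lies in the support on \emph{every} plane, so it can be subtracted without leaving $Q$.

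\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the facts about polynomials that we need. In Section~\ref{sec:formulations}, we prove Theorem~\ref{thm:vertices} and turn it into exact formulations. Theorems~\ref{thm:quasi}, \ref{thm:eth}, and~\ref{thm:queries} are derived in Section~\ref{sec:hardness}. For completeness, the appendices contain proofs of two known lemmas.

\section{Preliminaries}\label{sec:prelim}

We write $[k]\coloneqq\{1,\ldots,k\}$ and $x(X)\coloneqq\sum_{e\in X}x_e$, and logarithms are binary. If $\cF$ is down-closed, then $x\in P_\cF$ and $0\leq x'\leq x$ imply $x'\in P_\cF$. For a probability distribution $\nu$ on a finite set, let
\begin{equation*}
\dis(\nu)\coloneqq1-\sum_z\nu(z)^2
\end{equation*}
be the probability that two independent samples differ. If $\dis(\nu)<1/2$, then some outcome has probability greater than $1/2$, because $\max_z\nu(z)\geq\sum_z\nu(z)^2$.

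Throughout, $m\geq3$ and $d\geq1$ are integers and $q>md$ is a prime. We set
\begin{equation*}
\FF\coloneqq\FF_q=\{0,\ldots,q-1\}\enspace,\qquad V\coloneqq\FF^m\enspace,\qquad\rho\coloneqq d/q\enspace.
\end{equation*}
Lines and planes are always affine. For an affine subspace $U\subseteq V$, let $\cP(U)$ be the set of functions $U\to\FF$ that are polynomials of total degree at most $d$ in affine coordinates on $U$. Since $d<q$, we have $|\cP(U)|=q^{\binom{d+\dim U}{d}}$. By the Schwartz--Zippel lemma,
\begin{equation}\label{eq:SZ}
\text{two distinct members of $\cP(U)$ agree on at most a $\rho$-fraction of $U$.}
\end{equation}
We also use the following characterization (see, e.g.,~\cite{RuS}), which we prove in Appendix~\ref{app:lines}.

\begin{lem}\label{lem:lines}
If $a\colon V\to\FF$ satisfies $a|_\ell\in\cP(\ell)$ for every line $\ell$, then $a\in\cP(V)$.
\end{lem}

Finally, the \emph{randomized Exponential Time Hypothesis}~\cite{IP,DHMTW} states that for some $\delta>0$, no randomized algorithm with error probability at most $1/3$ decides 3-SAT on $L$ variables in time $O(2^{\delta L})$.

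\section{Exact formulations from low-degree polynomials}\label{sec:formulations}

We first analyze the vertices of the relaxation. We then show how standard sets make it exact, and describe two ground sets to which this applies. The objective function plays no role in the first two steps.

\subsection{Locally consistent distributions and their vertices}

\begin{defn}
A \emph{plane system} $\cA$ consists of a set $A_\Pi\subseteq\cP(\Pi)$ for every plane $\Pi\subseteq V$. A \emph{solution} of $\cA$ is a polynomial $a\in\cP(V)$ with $a|_\Pi\in A_\Pi$ for all $\Pi$. The polytope $Q=Q(\cA)$ consists of all $\mu=(\mu_\Pi)_\Pi$ such that $\mu_\Pi$ is a probability distribution on $A_\Pi$ and, for each line $\ell$, the distribution $\mu_\ell$ of $b|_\ell$ for $b\sim\mu_\Pi$ is the same for all planes $\Pi\supseteq\ell$.
\end{defn}

Any two lines through a point $p$ lie in a common plane. Hence $\mu$ also determines a distribution $\mu_p$ of the value at $p$. We define
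\begin{equation*}
\coll(\mu)\coloneqq\frac1{|V|}\sum_{p\in V}\sum_{v\in\FF}\mu_p(v)^2\enspace,
\end{equation*}
which is the probability in part~(ii) of Theorem~\ref{thm:vertices}. For a solution $a$, let $\delta^a\in Q$ be the point that puts probability one on $a|_\Pi$ for every $\Pi$. The core of the argument is the following lemma.

\begin{lem}\label{lem:support}
If $\mu\in Q$ satisfies $\coll(\mu)>32\rho$, then there is a solution $a$ such that $\mu_\Pi(a|_\Pi)>0$ for every plane $\Pi$.
\end{lem}

We first check that this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $\mu$ be a vertex of $Q$ with $\coll(\mu)>32\rho$. Take $a$ from Lemma~\ref{lem:support}, and let $\lambda\coloneqq\min_\Pi\mu_\Pi(a|_\Pi)>0$. If $\lambda<1$, then $\mu'\coloneqq(\mu-\lambda\delta^a)/(1-\lambda)$ is non-negative and satisfies the linear equations defining $Q$. Thus $\mu=\lambda\delta^a+(1-\lambda)\mu'$ is a proper convex combination of two points of $Q$, and $\mu\neq\delta^a$. This is impossible for a vertex. Hence $\lambda=1$, i.e., $\mu=\delta^a$.
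\end{proof}

To prove Lemma~\ref{lem:support}, we condition on the value at one point. We will see that this makes the values at most other points almost deterministic. The next lemma shows that they then come from a single polynomial.

\begin{lem}\label{lem:majority}
Let distributions $\nu_p$ on $\FF$ for all $p\in V$ and $\nu_\ell$ on $\cP(\ell)$ for all lines $\ell$ be given, such that $b(p)$ has distribution $\nu_p$ whenever $p\in\ell$ and $b\sim\nu_\ell$. If the average of $\dis(\nu_p)$ over $p\in V$ is at most $1/16$, then there is $a\in\cP(V)$ with $\nu_p(a(p))>1/2$ for every $p\in V$.
\end{lem}

\begin{proof}
Let $\ell$ be a line and $p\in\ell$. By~\eqref{eq:SZ}, two distinct members of $\cP(\ell)$ differ in at least $q-1-d\geq(q-1)/2$ points of $\ell\setminus\{p\}$. Therefore,
\begin{equation}\label{eq:lineBound}
\dis(\nu_p)\leq\dis(\nu_\ell)\leq\frac2{q-1}\sum_{p'\in\ell\setminus\{p\}}\dis(\nu_{p'})\enspace.
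\end{equation}
The lines through $p$ partition $V\setminus\{p\}$. Averaging~\eqref{eq:lineBound} over them gives
\begin{equation*}
\dis(\nu_p)\leq\frac2{|V|-1}\sum_{p'\in V\setminus\{p\}}\dis(\nu_{p'})\leq\frac{2|V|}{|V|-1}\cdot\frac1{16}<\frac14
\end{equation*}
for \emph{every} $p\in V$. Inserting this into the right-hand side of~\eqref{eq:lineBound}, we get $\dis(\nu_\ell)<1/2$ for every line $\ell$.

Hence each $\nu_p$ has a unique outcome $a(p)$ of probability greater than $1/2$, and each $\nu_\ell$ has such an outcome $a_\ell$. For $p\in\ell$ we have $\nu_p(a_\ell(p))\geq\nu_\ell(a_\ell)>1/2$, so $a_\ell(p)=a(p)$. Thus $a|_\ell=a_\ell\in\cP(\ell)$ for every line, and $a\in\cP(V)$ by Lemma~\ref{lem:lines}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $o\in V$ and $v\in\FF$ satisfy $\mu_o(v)>0$. For each line $\ell$, fix a plane $\Pi$ containing $\ell$ and $o$. Let $\nu^{o,v}_\ell$ be the distribution of $b|_\ell$ for $b\sim\mu_\Pi$ conditioned on $b(o)=v$.

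These distributions are consistent at points. Indeed, for $p\in\ell\setminus\{o\}$, the plane $\Pi$ contains the line $\overline{op}$ through $o$ and $p$. The conditional distribution $\nu_p^{o,v}$ of the value at $p$ is therefore determined by $\mu_{\overline{op}}$ and does not depend on $\ell$. For $p=o$, it is concentrated on $v$. We define
\begin{equation*}
D(o,v)\coloneqq\frac1{|V|}\sum_{p\in V}\dis(\nu^{o,v}_p)\qquad\text{and}\qquad w(o,v)\coloneqq\frac{\mu_o(v)^2}{|V|}\enspace.
\end{equation*}
All sums over $v$ below range over the values with $\mu_o(v)>0$. Note that the weights $w(o,v)$ sum to $\coll(\mu)$.

For $p\neq o$ and independent samples $b,b'\sim\mu_{\overline{op}}$, we have
\begin{equation*}
\sum_v\mu_o(v)^2\dis(\nu_p^{o,v})=\Pr\big[b(o)=b'(o),\ b(p)\neq b'(p)\big]\leq\Pr\big[b(o)=b'(o),\ b\neq b'\big]\enspace.
\end{equation*}
We average this over all pairs of distinct points $o,p$. Given the line $\overline{op}$, the point $o$ is uniform on it and independent of $b$ and $b'$. By~\eqref{eq:SZ}, the average of the right-hand side is at most $\rho$. The terms with $p=o$ contribute zero, and so $\sum_{o,v}w(o,v)D(o,v)\leq\rho$. Since also $\sum_{o,v}w(o,v)/\mu_o(v)=1$, we obtain
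\begin{equation*}
\sum_{o,v}w(o,v)\Big(D(o,v)+\frac\rho{\mu_o(v)}\Big)\leq2\rho<\frac1{16}\sum_{o,v}w(o,v)\enspace.
\end{equation*}
Consequently, some pair $(o,v)$ satisfies both $D(o,v)<1/16$ and $\mu_o(v)>16\rho$. Lemma~\ref{lem:majority}, applied to $\nu^{o,v}$, yields $a\in\cP(V)$ with
\begin{equation}\label{eq:pointMass}
\mu_p(a(p))\geq\mu_o(v)\cdot\nu_p^{o,v}(a(p))>8\rho\qquad\forall p\in V\enspace.
\end{equation}

Now let $\Pi$ be any plane. Each $b\in\cP(\Pi)$ other than $a|_\Pi$ agrees with $a$ on at most a $\rho$-fraction of $\Pi$. Together with~\eqref{eq:pointMass}, this gives
\begin{equation*}
8\rho<\frac1{|\Pi|}\sum_{p\in\Pi}\mu_p(a(p))\leq\mu_\Pi(a|_\Pi)+\rho\enspace.
\end{equation*}
Hence $\mu_\Pi(a|_\Pi)>0$. In particular $a|_\Pi\in A_\Pi$, so $a$ is a solution.
\end{proof}

\subsection{Absorbing the fractional vertices}

We now map $Q$ to the space of a ground set.

\begin{defn}
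A \emph{labeling} consists of a finite set $I$ of positions, a partition of $I$ into groups $I_1,\ldots,I_g$, a finite alphabet $\Sigma$, and, for each $i\in I$, a plane $\Pi_i$ and a map $h_i\colon\cP(\Pi_i)\to\Sigma$. Its \emph{ground set} is $E\coloneqq I\times\Sigma$, its \emph{blocks} are the sets $B_j\coloneqq I_j\times\Sigma$, and the \emph{color} of $(i,\sigma)\in E$ is $i$.
\end{defn}

Given a labeling, we associate with each $a\in\cP(V)$ a set $T_a\subseteq E$, and with each $\mu\in Q$ a vector $\pi(\mu)\in[0,1]^E$, by
\begin{equation*}
T_a\coloneqq\big\{(i,h_i(a|_{\Pi_i}))\;\big|\;i\in I\big\}\enspace,\qquad\pi(\mu)_{(i,\sigma)}\coloneqq\sum_{b\in A_{\Pi_i}:\,h_i(b)=\sigma}\mu_{\Pi_i}(b)\enspace.
\end{equation*}
The map $\pi$ is linear, and $\pi(\delta^a)=\chi^{T_a}$ for every solution $a$. For a plane system $\cA$ and an integer $\beta\in[n]$, we define the down-closed families
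\begin{align*}
\cS&\coloneqq\big\{F\subseteq E\;\big|\;|F\setminus B_j|\leq\beta\text{ for some }j\in[g]\big\}\enspace,\\
\cF&\coloneqq\cS\cup\big\{F\subseteq T_a\;\big|\;a\text{ is a solution of }\cA\big\}\enspace.
\end{align*}
The members of $\cS$ are the \emph{standard} sets, and the sets $T_a$ for solutions $a$ are the \emph{special} sets. Whether a vector can be absorbed by the standard sets is governed by its large coordinates. For $x\in[0,1]^E$, let
\begin{equation*}
\hv(x)\coloneqq\sum_{e\in E:\,x_e>1/g}x_e\enspace.
\end{equation*}

\begin{lem}\label{lem:absorb}
If $x\in[0,1]^E$ satisfies $\hv(x)\leq\beta$, then $x\in P_\cS$.
\end{lem}

\begin{proof}
For $j\in[g]$, let $P_j\coloneqq\{y\in[0,1]^E\mid y(E\setminus B_j)\leq\beta\}$. Since $\beta$ is an integer, the vertices of $P_j$ are incidence vectors of standard sets, and so $P_j\subseteq P_\cS$. Let $z$ be obtained from $x$ by setting all coordinates that are at most $1/g$ to zero. Let $y^j$ be equal to $1$ on $B_j$ and to $z$ elsewhere. Then $y^j\in P_j$, and the average $y\in P_\cS$ of $y^1,\ldots,y^g$ has coordinates $y_e=1/g+(1-1/g)z_e$. These are at least $\max\{1/g,z_e\}\geq x_e$. As $\cS$ is down-closed, $x\in P_\cS$.
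\end{proof}

We call a labeling \emph{$\beta$-good} if $\hv(\pi(\mu))\leq\beta$ for every plane system $\cA$ and every $\mu\in Q(\cA)$ with $\coll(\mu)\leq32\rho$.

\begin{thm}\label{thm:formulation}
Given a plane system and a $\beta$-good labeling, one can compute a formulation of $\cF$ in time polynomial in $n$ and $q^{m+d^2}$.
\end{thm}

\begin{proof}
Let $\mu$ be a vertex of $Q$. By Theorem~\ref{thm:vertices}, either $\pi(\mu)=\chi^{T_a}$ for a solution $a$, or $\coll(\mu)\leq32\rho$. In the second case, $\pi(\mu)\in P_\cS$ by Lemma~\ref{lem:absorb}. Since $\pi$ is linear, we conclude that
\begin{equation}\label{eq:image}
\pi(Q)\subseteq P_\cF\enspace.
\end{equation}

We combine $Q$ with the polytopes $P_j$ from the proof of Lemma~\ref{lem:absorb} by Balas' disjunctive construction~\cite{Balas}. The variables are $x,y^1,\ldots,y^g\in\R^E$, scalars $\lambda_0,\ldots,\lambda_g$, and $\widehat\mu_\Pi(b)$ for each plane $\Pi$ and $b\in A_\Pi$. All of them are non-negative, and the constraints are
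\begin{alignat*}{2}
\lambda_0+\cdots+\lambda_g&=1\enspace,\\
\sum_{b\in A_\Pi}\widehat\mu_\Pi(b)&=\lambda_0&&\text{for all planes }\Pi\enspace,\\
\sum_{b\in A_\Pi:\,b|_\ell=c}\widehat\mu_\Pi(b)&=\sum_{b\in A_{\Pi'}:\,b|_\ell=c}\widehat\mu_{\Pi'}(b)\qquad&&\text{for all lines }\ell\subseteq\Pi\cap\Pi'\text{ and }c\in\cP(\ell)\enspace,\\
y^j&\leq\lambda_j\chi^E&&\text{for all }j\in[g]\enspace,\\
y^j(E\setminus B_j)&\leq\beta\lambda_j&&\text{for all }j\in[g]\enspace,\\
x&\leq\pi(\widehat\mu)+y^1+\cdots+y^g\enspace.
\end{alignat*}
There are at most $q^{3m}$ planes and $q^{2m}$ lines, and each carries at most $q^{\binom{d+2}2}$ polynomials. Hence the system can be written down within the claimed time.

Consider any point satisfying the system. If $\lambda_0=0$, then $\widehat\mu=0$, and otherwise $\widehat\mu/\lambda_0\in Q$. Likewise, either $\lambda_j=0$ and $y^j=0$, or $y^j/\lambda_j\in P_j$. By~\eqref{eq:image}, the right-hand side of the last constraint is a convex combination of points of $P_\cF$. As $\cF$ is down-closed, $x\in P_\cF$.

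Conversely, let $F\in\cF$. If $|F\setminus B_j|\leq\beta$, we set $\lambda_j=1$ and $y^j=\chi^F$. If $F\subseteq T_a$ for a solution $a$, we set $\lambda_0=1$ and $\widehat\mu=\delta^a$. With $x=\chi^F$ and all other variables zero, the system is satisfied in either case. Its projection is convex and thus contains $P_\cF$.
\end{proof}

Note that the formulation is computed without deciding whether $\cA$ has a solution.

\subsection{Two good labelings}

The first labeling records the value of the polynomial at every point. Assume $q\geq32d$, and let
\begin{equation}\label{eq:evalParams}
g\coloneqq\Big\lfloor\sqrt{q/(32d)}\Big\rfloor\qquad\text{and}\qquad\beta\coloneqq\lceil q^m/g\rceil\leq2q^m/g\enspace.
\end{equation}
The \emph{evaluation labeling} has $I\coloneqq V$, split into $g$ groups of at most $\beta$ points each, and $\Sigma\coloneqq\FF$. For $p\in V$, we let $\Pi_p$ be any plane through $p$ and set $h_p(b)\coloneqq b(p)$. Thus $n=q^{m+1}$, and $T_a$ is the graph of $a$.

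\begin{lem}\label{lem:eval}
The evaluation labeling is $\beta$-good. Each special set has $q^m$ colors, and each standard set has at most $4q^m/g$ colors.
\end{lem}

\begin{proof}
Let $\coll(\mu)\leq32\rho$ and $x\coloneqq\pi(\mu)$. Then $x_{(p,v)}=\mu_p(v)$, and therefore
\begin{equation*}
\hv(x)\leq g\sum_{e\in E}x_e^2=g\cdot q^m\coll(\mu)\leq32\rho g\cdot q^m\leq q^m/g\leq\beta\enspace.
\end{equation*}
A special set has all colors. A standard set has at most $\beta$ colors within one block and at most $\beta$ further elements.
\end{proof}

The second labeling has a much smaller ground set, which is what gives the exponent $1/3$. It uses only a few parallel planes and hashes the polynomial on each of them. Let $m=3$, let $d$ be a constant, and let $q$ be large. Let $g$ be the largest power of two with
\begin{equation}\label{eq:hashParams}
32d\cdot g^2\,(5g^4)^{2d+2}\leq q\enspace.
\end{equation}
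Then $g=\Theta(q^{1/(8d+10)})$, where constants may depend on $d$. For $j\in[g]$, let $\Pi^j\coloneqq\{j\}\times\FF^2$. We identify each $\cP(\Pi^j)$ with the set $W$ of bivariate polynomials of degree at most $d$. For all $w\in W$ and $t\in[g]$, we choose $\varphi_t(w)\in[4g]$ independently and uniformly at random.

The \emph{hashed labeling} has $I\coloneqq[g]\times[g]$, groups $I_j\coloneqq\{j\}\times[g]$, and $\Sigma\coloneqq[4g]$. Position $(j,t)$ uses the plane $\Pi^j$ and the map $\varphi_t$. Thus $n=4g^3$. We set
\begin{equation*}
\kappa\coloneqq\lceil\log|W|\rceil+1\qquad\text{and}\qquad\beta\coloneqq2g(\kappa+d+2)=O(g\log g)\enspace.
\end{equation*}

\begin{lem}\label{lem:hash}
The hashed labeling is $\beta$-good with probability at least $1-2^{-g^2}$. Each special set has $g^2$ colors, and each standard set has at most $g+\beta$ colors.
\end{lem}

\begin{proof}
The bounds on the colors follow from the definitions. For goodness, we first derive a property of the hash values, then show that a spread-out $\mu$ is spread out on most of the planes $\Pi^j$, and finally combine the two.

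For $\Lambda\subseteq[g]\times[4g]$ and $w\in W$, let $N_\Lambda(w)\coloneqq|\{t\in[g]\mid(t,\varphi_t(w))\in\Lambda\}|$. We call $w$ \emph{$\Lambda$-exceptional} if $N_\Lambda(w)\geq|\Lambda|/(2g)+\kappa$. The count $N_\Lambda(w)$ is a sum of independent indicators and has expectation $|\Lambda|/(4g)$. Hence
\begin{equation*}
\E\big[2^{N_\Lambda(w)}\big]\leq e^{|\Lambda|/(4g)}\leq2^{|\Lambda|/(2g)}\enspace.
\end{equation*}
By Markov's inequality, $w$ is $\Lambda$-exceptional with probability at most $2^{-\kappa}\leq1/(2|W|)$, independently for different $w$. The probability that at least $5g^2$ polynomials are $\Lambda$-exceptional is therefore at most $\binom{|W|}{5g^2}(2|W|)^{-5g^2}\leq2^{-5g^2}$. There are $2^{4g^2}$ sets $\Lambda$. So, with probability at least $1-2^{-g^2}$,
\begin{equation}\label{eq:fewExceptions}
\text{for every $\Lambda$, fewer than $5g^2$ polynomials are $\Lambda$-exceptional.}
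\end{equation}
We assume~\eqref{eq:fewExceptions} from now on.

Let $\mu\in Q$ satisfy $\coll(\mu)\leq32\rho$. Call $w\in W$ \emph{$j$-popular} if $\mu_{\Pi^j}(w)\geq1/(5g^3)$, and let $\eta_j$ be the total probability of the $j$-popular polynomials under $\mu_{\Pi^j}$. We claim that
\begin{equation}\label{eq:popular}
\sum_{j=1}^g\eta_j\leq d+1\enspace.
\end{equation}
Choose a point $p$ with $\sum_v\mu_p(v)^2\leq32\rho$, and let $\ell$ be the line through $p$ parallel to the first axis. Each value at $p$ has probability at most $\sqrt{32\rho}$, and hence so does each polynomial under $\mu_\ell$. Let $p_j$ be the point where $\ell$ meets $\Pi^j$. Let $Y_j$ be the set of values that $j$-popular polynomials take at $p_j$. Then $|Y_j|\leq5g^3$ and $\eta_j\leq\mu_{p_j}(Y_j)$.

A member of $\cP(\ell)$ is determined by $d+1$ of its values. Thus at most $(5g^4)^{d+1}$ polynomials $b\in\cP(\ell)$ satisfy $b(p_j)\in Y_j$ for more than $d$ indices $j$. It follows that
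\begin{equation*}
\sum_{j=1}^g\eta_j\leq\E_{b\sim\mu_\ell}\big[|\{j\in[g]\mid b(p_j)\in Y_j\}|\big]\leq d+g\,(5g^4)^{d+1}\sqrt{32\rho}\leq d+1\enspace,
\end{equation*}
where the last step uses~\eqref{eq:hashParams}. This proves~\eqref{eq:popular}.

Now let $x\coloneqq\pi(\mu)$ and fix $j\in[g]$. Let $\Lambda$ be the set of pairs $(t,\sigma)$ with $x_{((j,t),\sigma)}>1/g$, and let $M_j$ be the sum of these coordinates. Then $|\Lambda|\leq gM_j$ and $M_j=\E_{w\sim\mu_{\Pi^j}}[N_\Lambda(w)]$. By~\eqref{eq:fewExceptions}, a sample $w\sim\mu_{\Pi^j}$ is $\Lambda$-exceptional with probability at most $\eta_j+5g^2/(5g^3)=\eta_j+1/g$. Since always $N_\Lambda(w)\leq g$, we get
\begin{equation*}
M_j\leq\frac{|\Lambda|}{2g}+\kappa+g\Big(\eta_j+\frac1g\Big)\leq\frac{M_j}2+\kappa+1+g\eta_j\enspace.
\end{equation*}
Hence $M_j\leq2(\kappa+1+g\eta_j)$. Summing over $j$ and using~\eqref{eq:popular} gives $\hv(x)\leq2g(\kappa+1)+2g(d+1)=\beta$.
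\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

In the families constructed above, a set with many colors exists if and only if the plane system has a solution. For Theorems~\ref{thm:quasi} and~\ref{thm:eth}, it remains to encode satisfiability in a plane system. For Theorem~\ref{thm:queries}, we allow all polynomials and place the difficulty in the objective.

\subsection{A family of hard plane systems}

We use the usual low-degree extension~\cite{BFLS}. No robust encoding is needed, because a solution has to be admissible on every plane.

\begin{lem}\label{lem:sat}
Let $\Phi$ be a 3-CNF formula with $L$ variables. Let $r\in[m]$ and $u\geq2$ be integers with $d\geq r(u-1)$ and $q\geq2^{\lceil L/u^r\rceil}$. In time polynomial in $|\Phi|$ and $q^{m+d^2}$, one can compute a plane system that has a solution if and only if $\Phi$ is satisfiable.
\end{lem}

\begin{proof}
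Let $G\coloneqq\{0,\ldots,u-1\}^r\times\{0\}^{m-r}\subseteq V$. Distribute the variables of $\Phi$ among the points of $G$, at most $\lceil L/u^r\rceil$ per point. We read a value $v\in\FF$ at a point of $G$ as the truth assignment given by the lowest bits of $v$ to the variables at that point. By the bound on $q$, every such assignment occurs.

The variables of a clause sit at no more than three points, and we assign the clause to a plane containing these points. Let $A_\Pi$ consist of all $b\in\cP(\Pi)$ whose values on $G\cap\Pi$ satisfy every clause assigned to $\Pi$.

The values of a solution on $G$ then satisfy $\Phi$. Conversely, a satisfying assignment gives a function $G\to\FF$. By Lagrange interpolation, it extends to a polynomial of degree at most $u-1$ in each of the first $r$ coordinates. This polynomial has total degree at most $d$ and is a solution.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:quasi} and~\ref{thm:eth}}

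Both proofs start from a 3-CNF formula $\Phi$ with a sufficiently large number $L$ of variables and no repeated clauses. The objective $f$ counts colors.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Fix an integer $c\geq1$ with $c/(c+2)>1-\epsilon$. Let $u\coloneqq2$, $r\coloneqq d\coloneqq\lceil\log L\rceil$, and $m\coloneqq d^2$. Let $q$ be a prime with $2^{d^c}<q\leq2^{d^c+1}$. We apply Theorem~\ref{thm:formulation} to the plane system of Lemma~\ref{lem:sat} and the evaluation labeling.

The ground set has size $n=q^{m+1}$, so $\log n=\Theta(d^{c+2})$. The formulation has size $q^{O(m)}=n^{O(1)}$. The whole construction, including an exhaustive search for $q$, takes time $2^{\operatorname{polylog}L}$.

By Lemma~\ref{lem:eval}, the optimum is $q^m$ if $\Phi$ is satisfiable, and at most $4q^m/g$ otherwise. By~\eqref{eq:evalParams},
\begin{equation}\label{eq:gap}
g=2^{\Omega(d^c)}=2^{\Omega(\log^{c/(c+2)}n)}\enspace,
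\end{equation}
and hence $4/g<2^{-\log^{1-\epsilon}n}$. An algorithm with the latter ratio therefore returns a set with more than $4q^m/g$ colors if and only if $\Phi$ is satisfiable. If its running time is quasi-polynomial in $n$, then it decides 3-SAT in time $2^{\operatorname{polylog}L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $u$ be a large constant, which we fix at the end. Let $m\coloneqq r\coloneqq3$ and $d\coloneqq3(u-1)$, and let $q$ be a prime with $2^{\lceil L/u^3\rceil}<q\leq2^{\lceil L/u^3\rceil+1}$. We sample the hashed labeling and write down the system of Theorem~\ref{thm:formulation} for the plane system of Lemma~\ref{lem:sat}. By Lemma~\ref{lem:hash}, this is a formulation of $\cF$ with probability at least $1-2^{-g^2}$.

Its size $s$ and the time to compute it are at most $q^{O(d^2)}=2^{O(L/u)}$, with absolute constants in the exponents. Moreover, $n=4g^3$ and $g=\Theta(q^{1/(8d+10)})$. So $s\leq n^{C'}$ for a constant $C'$ that depends only on $u$.

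Suppose that an algorithm with running time $O(s^C)$ has expected ratio $\alpha=\omega(\log n/n^{1/3})$ on such instances. We run it $2g$ times, stopping each run at its time bound. We declare $\Phi$ satisfiable if some output has more than $g+\beta$ colors.

Assume that the labeling is $\beta$-good. If $\Phi$ is unsatisfiable, then every feasible set is standard and our answer is correct. Otherwise, the optimum is $g^2$. Since $(g+\beta)/g^2=O(\log n/n^{1/3})$, the expected value of one run is at least $\alpha g^2\geq2(g+\beta)$. The value never exceeds $g^2$, so it exceeds $g+\beta$ with probability at least $(g+\beta)/g^2\geq1/g$. All $2g$ runs thus fail with probability at most $e^{-2}$.

Altogether, we decide 3-SAT in time $2^{O(CL/u)}$ with error probability at most $e^{-2}+2^{-g^2}<1/3$. If $u$ is large enough in terms of $C$, this contradicts the hypothesis.
\end{proof}

With the evaluation labeling in place of the hashed one, the reduction is deterministic, and we have $n=q^4$ and $g=\Theta(n^{1/8})$. Hence the ordinary Exponential Time Hypothesis rules out the ratio $\omega(n^{-1/8})$ for deterministic polynomial algorithms.

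\subsection{Proof of Theorem~\ref{thm:queries}}

We need matroids in which many prescribed sets have low rank. Let $\cH$ be a collection of subsets of $E$, any two of which share at most $\beta$ elements, and let $\tau\geq2$ be an integer. For $X\subseteq E$ and $\cJ\subseteq\cH$, we define
\begin{align}
\gamma(X,\cJ)&\coloneqq\Big|X\cup\bigcup_{H\in\cJ}H\Big|-\sum_{H\in\cJ}\big(|H|-2\tau\beta\big)\enspace,\notag\\
f_\cH(X)&\coloneqq\min\Big\{\tau^2\beta,\ \min_{\cJ\subseteq\cH:\,|\cJ|<\tau}\gamma(X,\cJ)\Big\}\enspace.\label{eq:rank}
\end{align}
This is a special case of a construction of Balcan and Harvey~\cite{BH}. The next lemma is proved in Appendix~\ref{app:matroids}.

\begin{lem}\label{lem:matroid}
The function $f_\cH$ is a matroid rank function with the following properties.
\begin{enumerate}[label=\normalfont(\roman*),itemsep=0em]
\item For all $H\in\cH$ and $X\subseteq E$, we have $f_\cH(X)\leq2\tau\beta+|X\setminus H|$.
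\item If $|X|\geq\tau^2\beta$ and $|X\cap H|\leq\beta$ for all $H\in\cH$, then $f_\cH(X)=\tau^2\beta$.
\end{enumerate}
\end{lem}

Now let $\cF$ be the family given by the evaluation labeling and the plane system with $A_\Pi=\cP(\Pi)$ for all $\Pi$. All $q^k$ polynomials in $\cP(V)$ are solutions, where $k\coloneqq\binom{m+d}d$. We assume $g\geq8$ and set $\tau\coloneqq\lfloor\sqrt{g/2}\rfloor$.

\begin{lem}\label{lem:queryBound}
For every randomized algorithm that makes fewer than $q^{k-1}$ value queries, there is a matroid rank function on which its expected approximation ratio over $\cF$ is at most $4/\tau$.
\end{lem}

\begin{proof}
Let $\cH$ consist of all special sets and all blocks. Two special sets share at most $\rho q^m\leq\beta$ elements by~\eqref{eq:SZ}. A special set and a block $B_j$ share $|I_j|\leq\beta$ elements, and blocks are disjoint. Hence we can define $f_*\coloneqq f_\cH$, and $f_a\coloneqq f_{\cH\setminus\{T_a\}}$ for each $a\in\cP(V)$.

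By part~(i) of Lemma~\ref{lem:matroid}, every feasible set $F$ satisfies $f_*(F)\leq2\tau\beta+\beta\leq3\tau\beta$. On the other hand, $|T_a|=q^m\geq\tau^2\beta$ by~\eqref{eq:evalParams}. So part~(ii) gives $f_a(T_a)=\tau^2\beta$, which is the maximum of $f_a$.

Consider any $X\subseteq E$. We have $f_a(X)\geq f_*(X)$ by~\eqref{eq:rank}. If $f_*(X)=\tau^2\beta$, then equality holds for all $a$. Otherwise $f_*(X)=\gamma(X,\cJ)$ for some $\cJ$ with $|\cJ|<\tau$, and equality holds whenever $T_a\notin\cJ$. In both cases, $f_a(X)\neq f_*(X)$ for fewer than $\tau$ polynomials $a$.

Fix the random bits of the algorithm and run it on $f_*$. Its queries and its output are at most $q^{k-1}$ sets in total. For all but at most $\tau q^{k-1}$ polynomials $a$, the functions $f_a$ and $f_*$ agree on these sets. For each such $a$, the run on $f_a$ is identical and returns a set of value at most $3\tau\beta$. Averaging over the random bits and a uniformly random $a$, the expected value of the output is at most
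\begin{equation*}
3\tau\beta+\frac\tau q\cdot\tau^2\beta\leq4\tau\beta\enspace,
\end{equation*}
where we used $\tau^2\leq g\leq q$. Thus the ratio is at most $4/\tau$ for some $f_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
For part~(i), let $d$ grow, and choose $c$, $m=d^2$, and $q$ as in the proof of Theorem~\ref{thm:quasi}. By Theorem~\ref{thm:formulation} and Lemma~\ref{lem:eval}, the family $\cF$ has a formulation of size $n^{O(1)}$. We have $k\geq2^d$ and $d=\Theta(\log^{1/(c+2)}n)$, so $q^{k-1}$ eventually exceeds every quasi-polynomial function of $n$. By~\eqref{eq:gap}, the ratio in Lemma~\ref{lem:queryBound} is $4/\tau=o(2^{-\log^{1-\epsilon}n})$.

For part~(ii), let $m=3$, fix $d$, and let $q$ grow. Then $n=q^4$, and the formulation has size $s\leq q^{O(d^2)}$, whereas $k\geq d^3/6$. If $d$ is large enough in terms of $C$, then $s^C<q^{k-1}$. The ratio in Lemma~\ref{lem:queryBound} is $4/\tau=O(q^{-1/4})=O(n^{-1/16})$.
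\end{proof}

\section{Conclusion}

We showed that an exact linear program of polynomial size does not imply a polylogarithmic approximation for monotone submodular maximization, even when the objective only counts colors. The logarithmic guarantees for paths and bipartite perfect matchings therefore depend on more than the size of their formulations. Similarly, the quasi-polynomial formulation for stable sets in perfect graphs~\cite{Yannakakis} cannot by itself yield a polylogarithmic guarantee for that constraint.

Three questions remain. First, the best exponent for polynomial algorithms lies between $1/3$ and $1/2$, and we did not determine it. Second, in Theorem~\ref{thm:eth} the degree of the polynomial bounding $s$ grows with the running time to be excluded. It would be interesting to prove polynomial hardness with one fixed degree, ideally assuming only $\mathsf{P}\neq\mathsf{NP}$. Third, our formulations rely on auxiliary variables, and we do not know what is possible when $P_\cF$ itself has polynomially many facets.

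\begin{thebibliography}{99}
\small
\bibitem{AJQST} V.~L. Alev, F.~G. Jeronimo, D.~Quintana, S.~Srivastava, and M.~Tulsiani. List decoding of direct sum codes. In \emph{SODA}, 2020.
\bibitem{AS} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 23(3), 2003.
\bibitem{BFLS} L.~Babai, L.~Fortnow, L.~A. Levin, and M.~Szegedy. Checking computations in polylogarithmic time. In \emph{STOC}, 1991.
\bibitem{Balas} E.~Balas. Disjunctive programming: Properties of the convex hull of feasible points. \emph{Discrete Applied Mathematics}, 89, 1998.
\bibitem{BH} M.-F. Balcan and N.~J.~A. Harvey. Submodular functions: Learnability, structure, and optimization. \emph{SIAM Journal on Computing}, 47(3), 2018.
\bibitem{BRS} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem{BN} A.~Belgi and Z.~Nutov. Group Steiner tree and directed submodular orienteering. arXiv:2612.31745, 2026.
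\bibitem{BR} M.~Bellare and P.~Rogaway. The complexity of approximating a nonlinear program. \emph{Mathematical Programming}, 69, 1995.
\bibitem{BZ} S.~Bruggmann and R.~Zenklusen. Submodular maximization through the lens of linear programming. arXiv:1711.11316, 2017.
\bibitem{CCPV} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 40(6), 2011.
\bibitem{CP} C.~Chekuri and M.~P\'al. A recursive greedy algorithm for walks in directed graphs. In \emph{FOCS}, 2005.
\bibitem{CRSVZ} C.~Chekuri, L.~Rohwedder, N.~Singer, J.~Vondr\'ak, and R.~Zenklusen. Submodular maximization over bipartite perfect matchings and matroid intersection bases. arXiv:2609.21696, 2026.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM Journal on Computing}, 43(6), 2014.
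\bibitem{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and M.~Wahl\'en. Exponential time complexity of the permanent and the Tutte polynomial. \emph{ACM Transactions on Algorithms}, 10(4), 2014.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.
\bibitem{FWK} J.~Feldman, M.~J. Wainwright, and D.~R. Karger. Using linear programming to decode binary linear codes. \emph{IEEE Transactions on Information Theory}, 51(3), 2005.
\bibitem{GHIM} M.~X. Goemans, N.~J.~A. Harvey, S.~Iwata, and V.~Mirrokni. Approximating submodular functions everywhere. In \emph{SODA}, 2009.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2), 2001.
\bibitem{LSV} J.~Lee, M.~Sviridenko, and J.~Vondr\'ak. Submodular maximization over multiple matroids via generalized exchange properties. \emph{Mathematics of Operations Research}, 35(4), 2010.
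\bibitem{MST} S.~Mahabadi, S.~Sarkar, and J.~Tarnawski. Improved algorithms for fair matroid submodular maximization. arXiv:2601.09860, 2026.
\bibitem{NW} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Mathematics of Operations Research}, 3(3), 1978.
\bibitem{RS} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In \emph{STOC}, 1997.
\bibitem{Rothvoss} T.~Rothvoss. The matching polytope has exponential extension complexity. \emph{Journal of the ACM}, 64(6), 2017.
\bibitem{RuS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM Journal on Computing}, 25(2), 1996.
\bibitem{STV} M.~Sudan, L.~Trevisan, and S.~Vadhan. Pseudorandom generators without the XOR lemma. \emph{Journal of Computer and System Sciences}, 62(2), 2001.
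\bibitem{Yannakakis} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43(3), 1991.
\end{thebibliography}

\appendix

\section{Functions of low degree on every line}\label{app:lines}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Every function on $V$ is represented by a unique polynomial of degree less than $q$ in each variable, and we identify $a$ with this polynomial. Fix a variable $X_i$ and write $a=\sum_jX_i^ja_j$, where $a_j$ does not involve $X_i$. Since $a$ has degree at most $d$ on every line parallel to the $i$-th axis, $a_j$ vanishes everywhere for $j>d$. By uniqueness, it is the zero polynomial. Hence $a$ has degree at most $d$ in each variable.

We may assume that $a$ is not constant. Its total degree $\Delta$ satisfies $1\leq\Delta\leq md<q$. The homogeneous part of $a$ of degree $\Delta$ is a non-zero polynomial of degree less than $q$, so it does not vanish at some $z\in V\setminus\{0\}$. Then $t\mapsto a(tz)$ is a polynomial of degree exactly $\Delta<q$. It coincides on $\FF$ with a polynomial of degree at most $d$, and therefore $\Delta\leq d$.
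\end{proof}

\section{Matroids with prescribed sets of low rank}\label{app:matroids}

\begin{proof}[Proof of Lemma~\ref{lem:matroid}]
The union of the sets in $\cJ$ has at least $\sum_{H\in\cJ}|H|-\beta\binom{|\cJ|}2$ elements. For $|\cJ|\leq2\tau$, this gives
\begin{equation}\label{eq:gammaLower}
\gamma(X,\cJ)\geq\Big|X\setminus\bigcup_{H\in\cJ}H\Big|+2\tau\beta|\cJ|-\beta\binom{|\cJ|}2\geq\Big|X\setminus\bigcup_{H\in\cJ}H\Big|+\tau\beta|\cJ|\enspace.
\end{equation}
Thus $f_\cH$ is non-negative. It is also monotone and integer-valued, and the choice $\cJ=\emptyset$ shows $f_\cH(X)\leq|X|$. To see that it is a matroid rank function, it remains to verify submodularity.

Let $X,Y\subseteq E$. If $f_\cH(X)=\tau^2\beta$, then $f_\cH(X\cup Y)=f_\cH(X)$ and $f_\cH(X\cap Y)\leq f_\cH(Y)$, which suffices. The case $f_\cH(Y)=\tau^2\beta$ is symmetric. Otherwise, $f_\cH(X)=\gamma(X,\cJ)$ and $f_\cH(Y)=\gamma(Y,\cJ')$ with $|\cJ|,|\cJ'|<\tau$. On the disjoint union of $E$ and $\cH$, the function $\gamma$ is a coverage function minus a linear function. Hence
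\begin{equation*}
f_\cH(X)+f_\cH(Y)\geq\gamma(X\cup Y,\cJ\cup\cJ')+\gamma(X\cap Y,\cJ\cap\cJ')\enspace.
\end{equation*}
The second term on the right is at least $f_\cH(X\cap Y)$. The first term is at least $f_\cH(X\cup Y)$ by definition if $|\cJ\cup\cJ'|<\tau$. If instead $\tau\leq|\cJ\cup\cJ'|\leq2\tau$, then by~\eqref{eq:gammaLower} it is at least $\tau^2\beta\geq f_\cH(X\cup Y)$. This proves submodularity.

Part~(i) follows by choosing $\cJ=\{H\}$, which is allowed as $\tau\geq2$. For part~(ii), inequality~\eqref{eq:gammaLower} gives $\gamma(X,\cJ)\geq|X|-\beta|\cJ|+\tau\beta|\cJ|\geq\tau^2\beta$ for every $\cJ$ with $|\cJ|<\tau$.
\end{proof}

\end{document}
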